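\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{rem}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calR}{\mathcal{R}}

\begin{document}

\title{Exponentially stronger device-independent dimension tests\\ for multiparty Bell experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei and Sikora gave a lower bound on the Hilbert space dimension of one party in a multiparty Bell experiment that is computed directly from the measurement statistics. We show that on quantum correlations their bound never exceeds the square of that party's number of outcomes, and we improve it in two ways. Our first bound is at least as large on every correlation, and can be tight for any Schmidt spectrum. Our second bound uses many settings at once and stays valid when shared randomness is free. With $2k$ binary settings it certifies the exact dimension $2^k$ in an experiment where the earlier test gives at most $2$. It also bounds the entanglement of formation, and its dependence on noise is optimal up to constants. As a consequence, $\Theta(1/\varepsilon)$ ebits are necessary and sufficient, in the worst case, to play an XOR game within a factor $1-\varepsilon$ of the optimal bias. The previous lower bound was $\Omega(\varepsilon^{-1/5})$.
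\end{abstract}

\maketitle

\section{Introduction}

Imagine that several laboratories share a quantum system about which nothing is known, and that they can record only which settings were chosen and which outcomes appeared. Conclusions drawn from such records alone are called \emph{device-independent}. One of the most basic is a lower bound on the Hilbert space dimension in a given laboratory, since dimension limits what a device can store and how entangled it can be.

There are several routes to such a bound. A dimension witness relates dimension to the violation of a particular Bell inequality \cite{BPA08}. Hierarchies of semidefinite programs are more systematic \cite{NTV14,NV15,GLL18}, but their size grows quickly with the level used. A third route is an explicit formula that can be evaluated on any data. Such formulas have been obtained from random access codes \cite{WCD08} and from fidelities \cite{SVW16,SVW16b,LWW17}, and have been used in experiments \cite{WPD18}. Wei and Sikora \cite{WS19} extended the fidelity formula of Ref.~\cite{SVW16} to any number of parties by choosing the settings of the untested parties adaptively. We know of no later improvement of their formula.

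Much larger dimensions can be certified in experiments designed for the purpose. Building on Tsirelson's work \cite{Tsi87}, Slofstra showed that optimal play of the two-party XOR game CHSH($N$) requires dimension $2^{\lfloor N/2\rfloor}$ \cite{Slo11}; see Ref.~\cite{SSRP26} for a recent self-test of the same kind. Ostrev and Vidick \cite{OV18}, using a technique of Chao \emph{et al.} \cite{CRSV18}, proved that for suitable $N$ a fraction $1-\varepsilon$ of the optimal bias requires $\Omega(\varepsilon^{-1/5})$ ebits. They also proved that $\lceil 1/\varepsilon\rceil$ ebits suffice for every XOR game. To our knowledge this gap has remained open. Constant noise can be tolerated by games with long answers \cite{NV17,AY18}.

The Wei--Sikora test has three limitations. It estimates a purity, so it is loose when the spectrum is not flat. It counts shared randomness as dimension. Finally, as we prove below, it can never certify more than $m^2$ dimensions from measurements with $m$ outcomes, however many settings and parties there are.

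In this paper we address all three. We first extract from the same fidelities a bound that is never smaller and is not limited by the purity. We then give a second bound, which reads approximate commutation and anticommutation relations off the multiparty data and turns them into a dense coding protocol. It allows free shared randomness and can grow exponentially with the number of settings. Examples show that both bounds can be tight, and that the second can succeed where every bipartite test with shared randomness fails. Lastly, we convert the second bound into an entanglement test, which closes the gap left by Ostrev and Vidick.

\section{Preliminaries}

\subsection{Multiparty Bell scenario}

Alice and $k\geq1$ other parties, Bob-$1$ to Bob-$k$, share a state $\rho$ on a finite-dimensional space $\calA\otimes\calB$, where $\calB$ is the tensor product of the Bobs' spaces. Alice's setting $x$ selects a POVM $\{M^x_a\}$ with $m$ outcomes, and Bob-$j$'s setting $y_j$ selects a POVM $\{(N^j)^{y_j}_{b_j}\}$. The data form the correlation
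\begin{equation}
p(a\vec b|x\vec y)=\Tr\Big[\Big(M^x_a\otimes\bigotimes_{j=1}^k (N^j)^{y_j}_{b_j}\Big)\rho\Big].
\end{equation}
We write $d=\dim\calA$, $\rho_\calA=\Tr_\calB\,\rho$ and $\langle O\rangle=\Tr(O\rho)$. Logarithms are to base $2$, $S$ is the von Neumann entropy, and $\|\cdot\|_p$ is the Schatten norm.

The \emph{Schmidt number} $r$ of $\rho$ is the least integer such that $\rho$ is a mixture of pure states of Schmidt rank at most $r$ across $\calA|\calB$ \cite{TH00}. The \emph{entanglement of formation} $E_F$ is the least average entanglement entropy of a pure-state decomposition of $\rho$. Thus $E_F\leq\log r\leq\log d$. Shared randomness can be included in $\rho$ as classical registers without raising $r$. A lower bound on $r$ is therefore a lower bound on Alice's dimension even when shared randomness is free.

A \emph{reflection} is a Hermitian unitary. Every Hermitian contraction is a mixture of reflections on the same space, since each eigenvalue can be replaced by a random sign with that mean.

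\subsection{Wirings and the Wei--Sikora bound}

A \emph{wiring} $w$ specifies each setting $y_j$ as a function of $b_1,\ldots,b_{j-1}$. The operators $N^w_{\vec b}=\bigotimes_j(N^j)^{y_j}_{b_j}$ then form a POVM, as one sees by summing over $b_k$, then $b_{k-1}$, and so on. The probabilities $p_w(a\vec b|x)=\langle M^x_a\otimes N^w_{\vec b}\rangle$ are entries of $p$, so no communication is needed during the experiment. Define
\begin{equation}\label{f}
f^{xx'}_{aa'}=\min_w\sum_{\vec b}\sqrt{p_w(a\vec b|x)\,p_w(a'\vec b|x')}.
\end{equation}
This is computed by the alternating minimization and summation $\min_{y_1}\sum_{b_1}\cdots\min_{y_k}\sum_{b_k}$ of Ref.~\cite{WS19}. The theorem of Wei and Sikora states that
\begin{equation}\label{W}
d\geq W(p):=\max_{x,x'}\Big[\sum_{a,a'}\big(f^{xx'}_{aa'}\big)^2\Big]^{-1}.
\end{equation}
Here and below, the Bobs may be put in any order.

\section{Main results}

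\subsection{A stronger bound from the same fidelities}

We first ask how much more can be learned from the numbers \eqref{f}. Let $M=M^x_a$ and $M'=M^{x'}_{a'}$. For any wiring, the operators $\rho_{\vec b}=\Tr_\calB[(1\otimes N^w_{\vec b})\rho]$ are positive and sum to $\rho_\calA$. By H\"older's inequality,
\begin{equation*}
\|\sqrt M\rho_{\vec b}\sqrt{M'}\|_1\leq\|\sqrt M\sqrt{\rho_{\vec b}}\|_2\,\|\sqrt{\rho_{\vec b}}\sqrt{M'}\|_2=\sqrt{p_w(a\vec b|x)\,p_w(a'\vec b|x')}.
\end{equation*}
Summing over $\vec b$ and minimizing over $w$ gives
\begin{equation}\label{fid}
\|\sqrt M\rho_\calA\sqrt{M'}\|_1\leq f^{xx'}_{aa'},
\end{equation}
which is a form of Lemma~1 of Ref.~\cite{WS19}. Since $\Tr\rho_\calA^2=\sum_{a,a'}\|\sqrt M\rho_\calA\sqrt{M'}\|_2^2$, it yields $W(p)\leq1/\Tr\rho_\calA^2\leq d$.

Instead of the purity, consider the real part of the Kirkwood--Dirac quasiprobability \cite{KD}, $q^{xx'}_{aa'}=\mathrm{Re}\,\Tr(M\rho_\calA M')$. It is not observed, but its marginals are:
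\begin{equation}\label{marg}
\sum_{a'}q^{xx'}_{aa'}=p(a|x),\qquad\sum_{a}q^{xx'}_{aa'}=p(a'|x').
\end{equation}
We have $\Tr(M\rho_\calA M')=\Tr[(\sqrt M\rho_\calA\sqrt{M'})(\sqrt{M'}\sqrt M)]$. With the conventions $0/0=0$ and $c/0=\infty$ for $c\neq0$, H\"older's inequality and \eqref{fid} give
\begin{equation}
\big(q^{xx'}_{aa'}/f^{xx'}_{aa'}\big)^2\leq\|\sqrt{M'}\sqrt M\|_\infty^2\leq\min\{\Tr(MM'),1\}.
\end{equation}
The sum over $a'$ is at most $\min\{\Tr M^x_a,m\}$. This does not involve $x'$, so $x'$ may be chosen separately for each $a$. The further sum over $a$ is then at most $\min\{d,m^2\}$. Hence $\min\{d,m^2\}$ is at least
\begin{equation}\label{D2}
D_2(p):=\max_x\,\min_q\,\sum_a\max_{x'}\sum_{a'}\big(q^{xx'}_{aa'}/f^{xx'}_{aa'}\big)^2,
\end{equation}
where $q$ now ranges over all real arrays satisfying \eqref{marg}. The minimization is a convex program.

To obtain a closed form, apply the Cauchy--Schwarz inequality to the sum over $a'$ and use the first condition in \eqref{marg}. This shows that $D_2(p)$ is at least
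\begin{equation}\label{D1}
D_1(p):=\max_x\sum_a\frac{p(a|x)^2}{g^x_a},\qquad g^x_a:=\min_{x'}\sum_{a'}\big(f^{xx'}_{aa'}\big)^2.
\end{equation}
A second application gives $\sum_ap(a|x)^2/g^x_a\geq1/\sum_ag^x_a\geq1/\sum_{a,a'}(f^{xx'}_{aa'})^2$ for all $x,x'$. We have proved our first result.

\smallskip
\textbf{Theorem 1.} If a multiparty Bell experiment in which Alice has dimension $d$ and $m$ outcomes generates the correlation $p$, then
\begin{equation}
W(p)\leq D_1(p)\leq D_2(p)\leq\min\{d,m^2\}.
\end{equation}
The first inequality is strict unless $g^x_a$ is proportional to $p(a|x)$ at every $x$ that attains \eqref{W}.

\begin{rem}
For fixed $x,x'$, the minimum of $\sum_{a,a'}(q/f)^2$ is the power dissipated in a bipartite electrical network with conductances $f^2$, when currents $p(a|x)$ enter on one side and $p(a'|x')$ leave on the other. The bound \eqref{W} is what remains after the nodes on each side are short-circuited.
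\end{rem}

Theorem~1 also shows that, with binary outcomes, none of these bounds exceeds $4$ on a quantum correlation. To go further we need other information from the data.

\subsection{Bounding commutators in the multiparty Bell scenario}

An \emph{observable of Alice} is an operator $A=\sum_a\chi(a)M^x_a$ with signs $\chi(a)=\pm1$. An \emph{observable of a group of Bobs} is an operator $B=\sum_{\vec b}\chi(\vec b)N^w_{\vec b}$, where $w$ is a wiring of that group and $\chi(\vec b)=\pm1$. A \emph{score} for two observables $A,A'$ of Alice is a number $\beta=\langle O\rangle$, where $O$ has one of the forms
\begin{align}
O&=\tfrac12\,(A\otimes B+A'\otimes B'),\label{sc0}\\
O&=\tfrac1{2\sqrt2}\,\big[(A+A')\otimes B+(A-A')\otimes B'\big],\label{sc1}\\
O&=\tfrac14\,\big[A\otimes(BC-B'C')+A'\otimes(BC'+B'C)\big].\label{sc2}
\end{align}
In \eqref{sc0}, $B$ and $B'$ must come from the \emph{same} wiring, so that the Bobs predict both observables at once, as in Refs.~\cite{IKM09,CRSV18}. In the CHSH form \eqref{sc1} \cite{CHSH69} they are arbitrary. In the Mermin form \eqref{sc2} \cite{Mer90}, $B,B'$ belong to one group of Bobs and $C,C'$ to a disjoint group. We say that \eqref{sc0} has \emph{type} $\gamma=0$ and that the other two have type $\gamma=1$.

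Every score is a linear function of $p$. Put $c=\sum_a\chi(a)p_w(a\vec b|x)$, and define $c'$ likewise for $A'$. The best scores of the first two forms are
\begin{equation*}
\frac12\max_w\sum_{\vec b}(|c|+|c'|)\qquad\text{and}\qquad\frac1{2\sqrt2}\Big(\max_w\sum_{\vec b}|c+c'|+\max_w\sum_{\vec b}|c-c'|\Big),
\end{equation*}
and they are computed by the same alternation as \eqref{f}.

For the rest of this subsection, suppose that the state is pure and that $A,A'$ are reflections. Let $\Omega=\sqrt{\rho_\calA}$ and
\begin{equation}
u(A)=\tfrac14\|[A,\Omega]\|_2^2=\tfrac12\big(1-\Tr(A\Omega A\Omega)\big).
\end{equation}
This is a standard measure of how well $A$ can be mirrored on the other side of the state; see, e.g., Ref.~\cite{SV18}.

In all three cases $O=\frac12(A\otimes P+A'\otimes P')$ with Hermitian $P,P'$ satisfying $P^2+P'^2\leq2$. Indeed, $P$ and $P'$ are contractions for \eqref{sc0} and \eqref{sc2}, and they equal $(B\pm B')/\sqrt2$ for \eqref{sc1}. Writing the state in Schmidt form $\sum_\mu\sqrt{\lambda_\mu}\ket{\mu\mu}$, we have
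\begin{equation*}
\langle A\otimes P\rangle=\sum_{\mu,\nu}\sqrt{\lambda_\mu\lambda_\nu}A_{\mu\nu}P_{\mu\nu}\leq\frac12\sum_{\mu,\nu}\sqrt{\lambda_\mu\lambda_\nu}\big(|A_{\mu\nu}|^2+|P_{\mu\nu}|^2\big)\leq\frac{1-2u(A)+\langle P^2\rangle}2,
\end{equation*}
where the last step uses $\sqrt{\lambda_\mu\lambda_\nu}\leq(\lambda_\mu+\lambda_\nu)/2$ in the terms containing $P$. Adding the same inequality for $A',P'$ gives $\beta\leq1-[u(A)+u(A')]/2$.

Next write the unitary $AA'$ as $T+iK$, with $T=\{A,A'\}/2$ and $K=[A,A']/2i$, so that $T^2+K^2=1$. We use the operator monotonicity of the square root and the scalar inequality
\begin{equation}\label{scalar}
\sqrt{(1+\sqrt{1-z})/2}\leq\sqrt{1-z/4}\leq1-z/8\qquad(0\leq z\leq1).
\end{equation}
The operator \eqref{sc0} equals $\sum_{\vec b}\frac12(\pm A\pm A')\otimes N^w_{\vec b}$, with signs depending on $\vec b$. Each $\frac12(\pm A\pm A')$ has square $(1\pm T)/2$. Hence $O\leq\sqrt{(1+|T|)/2}\leq1-K^2/8$.

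For \eqref{sc1} and \eqref{sc2} we claim that $O\leq1-T^2/8$. The claim is affine in each of the Bobs' observables, so it suffices to prove it when these are reflections. Squaring, as in Refs.~\cite{Lan87,Kan17}, gives respectively
\begin{equation*}
8O^2=4-[A,A'][B,B'],\qquad16O^2=4-[B,B'][C,C']+[A,A']\big([B,B']+[C,C']\big).
\end{equation*}
Each commutator has norm at most $2$, and the factors in each product act on different systems. So $O^2\leq(1+|K|)/2$ in both cases, and \eqref{scalar} proves the claim. Since $\langle K^2\rangle=\|K\Omega\|_2^2$ and $\langle T^2\rangle=\|T\Omega\|_2^2$, we obtain the following lemma.

\smallskip
\textbf{Lemma 1.} If the state is pure and the reflections $A,A'$ have a score $\beta$ of type $\gamma$, then
\begin{equation}
u(A)+u(A')\leq2(1-\beta),\qquad\tfrac14\big\|\big(AA'-(-1)^\gamma A'A\big)\Omega\big\|_2^2\leq8(1-\beta).
\end{equation}

\smallskip
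We will apply many such relations in succession, and we need their \emph{squared} errors to add. The tool for this is a form of Gao's quantum union bound \cite{Gao15,OV22}, whose short proof we include. Let $R_1,\ldots,R_n$ be reflections on a Hilbert space, let $v$ be a vector, and let $s\in\{0,1\}^n$ be uniformly random. Put $L=\E_s\|R_n^{s_n}\cdots R_1^{s_1}v-v\|^2$. With the projectors $\Pi_i=(1+R_i)/2$, define $v_0=v$ and $v_i=\Pi_iv_{i-1}$. Then $L=2\,\mathrm{Re}\langle v,v-v_n\rangle$, and Pythagoras' theorem gives
\begin{equation*}
\sum_i\|v_{i-1}-v_i\|^2=\|v\|^2-\|v_n\|^2=L-\|v-v_n\|^2\leq L.
\end{equation*}
As $v_{i-1}-v_i$ lies in the range of $1-\Pi_i$, we also have
\begin{equation*}
L=\sum_i\mathrm{Re}\langle v-R_iv,\,v_{i-1}-v_i\rangle\leq\Big(\sum_i\|R_iv-v\|^2\Big)^{1/2}\sqrt L.
\end{equation*}
This proves the second lemma.

\smallskip
\textbf{Lemma 2.} For any reflections $R_1,\ldots,R_n$ and any vector $v$,
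\begin{equation}
\E_s\|R_n^{s_n}\cdots R_1^{s_1}v-v\|^2=2\,\mathrm{Re}\langle v,v-\Pi_n\cdots\Pi_1v\rangle\leq\sum_i\|R_iv-v\|^2.
\end{equation}

\subsection{Dimension estimations with free shared randomness}\label{secdim}

Choose $n\geq2$ observables $A_1,\ldots,A_n$ of Alice and one score $\beta_{ij}$ for each pair $i<j$. Let $G$ be the symmetric matrix with zero diagonal whose entry $G_{ij}$ is the type of $\beta_{ij}$. We require that $G$ be invertible over $\mathbb F_2$, which forces $n$ to be even. For example, one can take the best available score for each pair and pass to an invertible principal submatrix. The \emph{deficit} of this choice is
\begin{equation}
\delta=\binom n2^{-1}\sum_{i<j}(1-\beta_{ij}).
\end{equation}
Let $h(z)$ be the binary entropy for $0\leq z\leq1/2$, and let $h(z)=1$ for $z>1/2$. This function is concave and nondecreasing.

We start with the special case in which the state is pure, $\calA$ is the support of $\rho_\calA$ and has dimension $r$, and all the $A_i$ are reflections. Put $u_i=u(A_i)$ and $\tau_{ij}=\frac14\|(A_iA_j-(-1)^{G_{ij}}A_jA_i)\Omega\|_2^2$, so that $\tau_{jj}=0$. Summing Lemma~1 over all pairs gives
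\begin{equation}\label{sums}
\sum_iu_i\leq n\delta,\qquad\sum_{i,j}\tau_{ij}\leq8n(n-1)\delta.
\end{equation}

Identify $\mathbb C^r\otimes\mathbb C^r$ with the $r\times r$ matrices under the Hilbert--Schmidt inner product. The shared state is then $\Omega$, and a unit vector $\Phi$ has marginals $\Phi\Phi^\dagger$ and $(\Phi^\dagger\Phi)^T$. The maps $\calR_j(\Phi)=A_j\Phi A_j$ are reflections on this space. In the spirit of dense coding \cite{BW92}, encode a uniform string $s\in\{0,1\}^n$ in the state
\begin{equation}
\Phi_s=U_s\Omega,\qquad U_s=A_1^{s_1}\cdots A_n^{s_n}.
\end{equation}
Let $t=Gs$ over $\mathbb F_2$. This string is also uniform, and it determines $s$. We guess the bit $t_j$ by measuring $\calR_j$ and reading the outcome as $(-1)^{t_j}$. The error probability is
\begin{equation}
e_j=\tfrac14\,\E_s\|\Phi_s-(-1)^{t_j}\calR_j(\Phi_s)\|_2^2=\tfrac14\,\E_s\|\Omega A_j-(-1)^{t_j}U_s^\dagger A_jU_s\Omega\|_2^2 .
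\end{equation}
The matrix inside the last norm equals
\begin{equation}\label{split}
[\Omega,A_j]\;+\;\big(A_j\Omega-(-1)^{t_j}U_s^\dagger A_j\Omega U_s\big)\;+\;(-1)^{t_j}U_s^\dagger A_jU_s\big(U_s^\dagger\Omega U_s-\Omega\big).
\end{equation}
We estimate these three terms in the norm $\big(\frac1{4n}\sum_j\E_s\|\cdot\|_2^2\big)^{1/2}$.

The first term has norm $(\sum_ju_j/n)^{1/2}\leq\sqrt\delta$. For the third, Lemma~2 with the reflections $\calR_i$ and $v=\Omega$ gives
\begin{equation}\label{drift}
\E_s\|U_s^\dagger\Omega U_s-\Omega\|_2^2\leq4\sum_iu_i\leq4n\delta,
\end{equation}
so its norm is at most $\sqrt{n\delta}$. For the second, fix $j$ and apply Lemma~2 with $R_i=(-1)^{G_{ij}}\calR_i$ and $v=A_j\Omega$. The signs in $R_n^{s_n}\cdots R_1^{s_1}$ multiply to $(-1)^{t_j}$, and
\begin{equation*}
\|R_iv-v\|_2=\|A_iA_j\Omega-(-1)^{G_{ij}}A_j\Omega A_i\|_2\leq2\sqrt{\tau_{ij}}+2\sqrt{u_i}.
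\end{equation*}
By \eqref{sums}, the norm of the second term is thus at most $\big[\frac1n\sum_{i,j}(\sqrt{\tau_{ij}}+\sqrt{u_i})^2\big]^{1/2}\leq\sqrt{8(n-1)\delta}+\sqrt{n\delta}$. The Cauchy--Schwarz inequality gives $1+\sqrt{8(n-1)}\leq3\sqrt n$, so the three norms sum to at most $5\sqrt{n\delta}$. Therefore
\begin{equation}\label{err}
\frac1n\sum_je_j\leq25n\delta.
\end{equation}

We draw two conclusions from \eqref{err}. The first uses Nayak's argument for random access codes \cite{Nay99}. Let $Q$ be the register holding $\Phi_s$, and let $\omega=\E_s\ket{\Phi_s}\bra{\Phi_s}$. Since the code states are pure, $S(\omega)=I(t:Q)=n-S(t|Q)$. Strong subadditivity gives $S(t|Q)\leq\sum_jS(t_j|Q)$, while data processing and Fano's inequality give $S(t_j|Q)\leq h(e_j)$ \cite{NC00}. Hence
\begin{equation}\label{holevo}
2\log r\geq S(\omega)\geq n\,[1-h(25n\delta)].
\end{equation}

For the second, decode all the bits in sequence. The Kraus operator for the result $t$ is $\Lambda_t=\Pi_n\cdots\Pi_1$ with $\Pi_j=(1+(-1)^{t_j}\calR_j)/2$, and $\sum_t\Lambda_t^\dagger\Lambda_t$ is the identity on a space of dimension $r^2$. Apply Lemma~2 with $R_j=(-1)^{t_j}\calR_j$ and $v=\Phi_s$ for each fixed $s$, and then average over $s$. This gives $\E_s\,\mathrm{Re}\langle\Phi_s,\Lambda_t\Phi_s\rangle\geq1-2\sum_je_j$, and so
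\begin{equation}\label{linear}
1-50n^2\delta\leq\big(\E_s\|\Lambda_t\Phi_s\|^2\big)^{1/2}\leq\Big(2^{-n}\sum_t\Tr\,\Lambda_t^\dagger\Lambda_t\Big)^{1/2}=2^{-n/2}\,r.
\end{equation}

It remains to remove the special assumptions. Write $\rho$ as a mixture of pure states of Schmidt rank at most $r$. For each of them, compress the $A_i$ to the support of Alice's marginal, which changes no score. The compressed operators are Hermitian contractions, so each is the mean of a random reflection. Scores are linear in the state and in the pair $(A_i,A_j)$. We thus obtain a mixture of models of the special form, with the Bobs' measurements unchanged, whose deficits are nonnegative and average to $\delta$. The lower bounds in \eqref{holevo} and \eqref{linear} are convex in $\delta$, so Jensen's inequality yields our main result.

\smallskip
\textbf{Theorem 2.} In a multiparty Bell experiment, take any $n$ observables of Alice and any scores whose type matrix is invertible over $\mathbb F_2$, and let $\delta$ be their deficit. Then the Schmidt number $r$ between Alice and the Bobs satisfies
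\begin{equation}\label{thm2}
\log r\geq\frac n2\,\big[1-h(25n\delta)\big]\qquad\text{and}\qquad r\geq2^{n/2}\,(1-50n^2\delta).
\end{equation}
In particular, both bounds hold for Alice's dimension, with or without free shared randomness.

\begin{rem}
The encoding and decoding occur only in the proof. In the experiment each party makes one measurement per round, and only the average of the scores has to be estimated.
\end{rem}

\subsection{Examples with tight results}

\paragraph{\textbf{Example: Arbitrary Schmidt spectrum.}}
Let the parties share $\sum_{i=1}^d\sqrt{\lambda_i}\ket i^{\otimes(k+1)}$ with all $\lambda_i>0$, and let each have the computational basis among their settings. For that setting $x$ we have $f^{xx}_{aa}\leq\lambda_a$ and $f^{xx}_{aa'}=0$ for $a\neq a'$. Hence $D_1(p)=d$. In contrast, $W(p)\leq1/\sum_i\lambda_i^2$ for \emph{any} measurements, and this can be arbitrarily close to $1$. For the state with $\lambda_i\propto i^2$ and $d=5$ studied in Ref.~\cite{WS19}, it is $3025/979<3.1$.

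\medskip
\paragraph{\textbf{Example: A star of $k$ qubit pairs.}}
Let Alice share a pair $(\ket{00}+\ket{11})/\sqrt2$ with each Bob, so that $d=2^k$. Her $n=2k$ binary settings are the mutually anticommuting Pauli operators
\begin{equation}
P_jZ_{j+1}\cdots Z_k,\qquad P\in\{X,Y\},\quad1\leq j\leq k.
\end{equation}
Each Bob has nine settings: $X$, $Y$, $Z$, $(X\pm Y)/\sqrt2$, $(X\pm Z)/\sqrt2$ and $(Y\pm Z)/\sqrt2$. Take two of Alice's settings, $A=P_jZ_{j+1}\cdots Z_k$ and $A'=P'_lZ_{l+1}\cdots Z_k$, with $j<l$. Then
\begin{equation}
\frac{A\pm A'}{\sqrt2}=\frac{(P_jZ_{j+1}\cdots Z_{l-1})Z_l\pm P'_l}{\sqrt2}\;Z_{l+1}\cdots Z_k.
\end{equation}
A wiring measures this operator on the Bobs' qubits. Bob-$j$ to Bob-$(l-1)$ measure the factors in parentheses, and the product of their outcomes is a sign $\sigma$. Bob-$l$ measures $(\sigma Z\pm P')/\sqrt2$ and the later Bobs measure $Z$. The result is the product of the outcomes from Bob-$l$ onwards. If $j=l$, Bob-$j$ measures $(X\pm Y)/\sqrt2$ instead.

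Up to signs, the nine settings are closed under transposition. So $B=(A+A')^T/\sqrt2$ and $B'=(A-A')^T/\sqrt2$ are also observables of the Bobs, and they give the score $1$ in \eqref{sc1}. Thus $\delta=0$, and all off-diagonal entries of $G$ equal $1$. For even $n$ this matrix is its own inverse over $\mathbb F_2$. Theorem~2 gives $r\geq2^k$, which is exact.

\medskip
\paragraph{\textbf{Example: GHZ states.}}
Let $k\geq2$, and let the parties share $\ell$ copies of $(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$. Each party chooses $X$ or $Y$ for each copy and reports all $\ell$ outcomes. Take Alice's $2\ell$ single-qubit observables $X$ and $Y$. Each is predicted perfectly by the Bobs' measurements on its own copy, so two observables on different copies have score $1$ in \eqref{sc0}. For $A=X$ and $A'=Y$ on the same copy, use $B=X$, $B'=-Y$ for Bob-$1$, and $C=XX\cdots X$, $C'=-YX\cdots X$ for the other Bobs. This gives score $1$ in \eqref{sc2}. Now $G$ is the adjacency matrix of a perfect matching, and Theorem~2 gives the exact value $r=2^\ell$.

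\subsection{Advantage over earlier results}

The larger of the bounds from Theorems~1 and~2 is never below $W(p)$, and the star example shows that the ratio can be exponential. There $\rho_\calA$ is maximally mixed, and Alice's projectors satisfy $MM'M=M/2$ for $x\neq x'$. So \eqref{fid} gives $f^{xx'}_{aa'}\geq1/\sqrt8$ for $x\neq x'$, and also $f^{xx}_{aa}\geq1/2$. Hence $W(p)\leq2$ for every $k$, while we certify $2^k$.

Bounds that are valid for prepare-and-measure data, such as those of Refs.~\cite{WCD08,SVW16b}, cannot exceed $4k$ on this example. If Alice is regarded as the preparer, she can send the classical message $(x,a)$, which takes $4k$ values. If the Bobs are regarded as the preparer, Alice's conditional expectation values $z_1,\ldots,z_{2k}$ satisfy $|z|^2=\sum_xz_x^2\leq1$ by anticommutation. They are reproduced in dimension $2k+2$ by the observables $\ket0\bra x+\ket x\bra0$ on the state $(\ket0+\sum_xz_x\ket x+\sqrt{1-|z|^2}\ket{2k+1})/\sqrt2$.

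Prepare-and-measure bounds with optimized weights \cite{SVW16b,LWW17} also handle our first example, but they do not imply Theorem~1. Mix the PR box $a\oplus b=xy$, with weight $0<\theta<1$, and the deterministic box $a=b=0$. The settings $y=0$ and $y=1$ give $f^{01}_{10}=0$ and $f^{01}_{11}=0$, whereas $p(1|0)=\theta/2$. So $D_1(p)=\infty$, which rules out every finite dimension. Prepare-and-measure bounds are always finite, and $W(p)\leq(1-\theta)^{-2}$ because every $f^{xx'}_{00}$ is at least $1-\theta$.

Finally, the GHZ example shows that Theorem~2 makes real use of the separation between the Bobs. On one copy, the outcomes are uniform if the number of $Y$ settings is odd, and uniform subject to a parity constraint if it is even. With the Bobs merged, this has a local model. The parties share random bits $a_X,a_Y$, and Alice outputs $a_x$. The merged Bobs find the unique setting $x^*$ of Alice that makes the number of $Y$'s even, and output a random string with the correct parity relative to $a_{x^*}$. Every bipartite test that allows shared randomness therefore returns $1$, while Theorem~2 returns $2^\ell$.

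\subsection{Entanglement test and noise tolerance}

The same encoding bounds entanglement, with no extra assumption on the state. Return to the special case of Section~\ref{secdim}. The marginals of $\omega$ are $\bar\rho=\E_sU_s\rho_\calA U_s^\dagger$ and $\rho_\calA^T$, so subadditivity gives
\begin{equation}\label{subadd}
S(\omega)\leq2S(\rho_\calA)+\big[S(\bar\rho)-S(\rho_\calA)\big].
\end{equation}
The bracket is the Holevo quantity of the states $U_s\rho_\calA U_s^\dagger$. By data processing it is at most that of their purifications $U_s\Omega U_s^\dagger$, which is the entropy $S(\omega')$ of the uniform mixture $\omega'$ of these pure states. Inequality \eqref{drift} also holds with $U_s$ and $U_s^\dagger$ exchanged, by taking the reflections in the reverse order. Using $z^2\geq2z-1$ for the real overlaps, we get
\begin{equation*}
\bra\Omega\omega'\ket\Omega=\E_s\langle\Omega,U_s\Omega U_s^\dagger\rangle^2\geq1-\E_s\|U_s\Omega U_s^\dagger-\Omega\|_2^2\geq1-\eta,\qquad\eta:=4n\delta.
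\end{equation*}
So $\omega'$ has an eigenvalue of at least $1-\eta$, and its rank is at most $2^n$. If $\eta\leq1/2$, this gives $S(\omega')\leq h(\eta)+\eta n\leq nh(\eta)$, because $n\geq2$ and $h(\eta)\geq2\eta$. If $\eta>1/2$, then $S(\omega')\leq n=nh(\eta)$.

Combining this with \eqref{holevo} and \eqref{subadd} bounds $S(\rho_\calA)$ below by a convex function of $\delta$. The averaging argument before Theorem~2 applies to every pure-state decomposition of $\rho$, which proves the following.

\smallskip
\textbf{Theorem 3.} Under the hypotheses of Theorem~2,
\begin{equation}\label{thm3}
E_F\geq\frac n2\,\big[1-h(25n\delta)-h(4n\delta)\big].
\end{equation}

\smallskip
This is new even for two parties. In the XOR game CHSH($N$) \cite{Slo11,OV18}, Alice has $N$ binary settings and Bob has two binary settings for each pair of hers. The bias is $1/\sqrt2$ times the average of the corresponding scores \eqref{sc1}, and its optimum is $1/\sqrt2$. A strategy is \emph{$\varepsilon$-optimal} if this average is at least $1-\varepsilon$. In that case, for each even $n\leq N$, averaging over subsets shows that some $n$ of Alice's settings have deficit $\delta\leq\varepsilon$. Take $n=2\min\{\lfloor N/2\rfloor,\lfloor1/(500\varepsilon)\rfloor\}$. Then $n\delta\leq1/250$, and the bracket in \eqref{thm3} is at least $1-h(0.1)-h(0.016)>2/5$.

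In the other direction, $\lfloor N/2\rfloor$ ebits suffice for optimal play \cite{Slo11}. Moreover, every XOR game has an $\varepsilon$-optimal strategy on a maximally entangled state of dimension $2^{\lceil1/\varepsilon\rceil}$ (Theorem~2 of Ref.~\cite{OV18}). Together these facts give the following.

\smallskip
\textbf{Corollary.} For $N\geq2$ and $0<\varepsilon\leq1/500$, the infimum $E(N,\varepsilon)$ of $E_F$ over $\varepsilon$-optimal strategies for CHSH($N$) satisfies
\begin{equation}
\frac25\min\Big\{\Big\lfloor\frac N2\Big\rfloor,\Big\lfloor\frac1{500\varepsilon}\Big\rfloor\Big\}\leq E(N,\varepsilon)\leq\min\Big\{\Big\lfloor\frac N2\Big\rfloor,\Big\lceil\frac1\varepsilon\Big\rceil\Big\}.
\end{equation}
In particular, the worst-case entanglement cost of playing an XOR game $\varepsilon$-optimally is $\Theta(1/\varepsilon)$ ebits.

\smallskip
Both noise scales in Theorem~2 are optimal. We certify $\Omega(n)$ ebits up to a deficit of order $1/n$, where Ref.~\cite{OV18} needs order $n^{-5}$. The upper bound just quoted shows that this is impossible once $n\delta\to\infty$. We certify dimension $2^{n/2}$ within a constant factor up to a deficit of order $n^{-2}$. For comparison, the stability argument of Ref.~\cite{Slo18}, which corresponds to maximally entangled states, needs squared errors of order $n^{-4}$. To see that the factor $n^2$ in \eqref{thm2} is necessary, play CHSH($n$) with $n-1$ anticommuting observables and set $A_n=A_{n-1}$. This uses dimension $2^{n/2-1}$ and lowers a single score to $1/\sqrt2$, so $\delta=(1-1/\sqrt2)/\binom n2$.

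\section{Discussions}

We have strengthened the multiparty dimension test of Wei and Sikora in two ways. The closed form \eqref{D1} uses the same fidelities and is never smaller, so it can replace \eqref{W} in any application. Theorems~2 and~3 remove the ceiling set by the number of outcomes, allow shared randomness, and certify entanglement with the best possible scaling in the deficit.

The two approaches suit different data. Theorem~2 is informative only when some choice of observables has $\delta<1/(50n)$, and its constants are probably far from sharp. It certifies dimension and entanglement, but unlike Refs.~\cite{OV18,CRSV18} it does not identify the state. On a fixed small instance, a semidefinite hierarchy may also give a better number than either of our formulas. It would be interesting to find the sharp constant in the corollary, and to extend the dense coding argument to observables that commute up to other roots of unity.

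\end{document}
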